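\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}

\title{\bf Coboundaries over almost every toral translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth function $f$ of mean zero on $\T^d$, the equation $g(x+\alpha)-g(x)=f(x)$ is solvable for almost every $\alpha$. We determine the exact extent of this classical fact. For every $d\ge1$, every integrable $f$ and every $1\le p<\infty$, a solution in $L^p$ exists for almost every $\alpha$ if and only if an explicit series converges. On the circle the series is
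\[\sum_{q\in\N}\varphi(q)\,\Bigl\|\frac1q\sum_{j=1}^qF\Bigl(\cdot+\frac jq\Bigr)\Bigr\|_p,\]
where $F$ is the primitive of $f$ of mean zero, and the $L\log L$ norm must be used when $p=1$. For $f$ of any positive Sobolev regularity, the series with the $L^1$ norm decides whether there is a measurable solution. We deduce that Anosov's phenomenon can be typical: for each $\beta<d/2$ there is a single $f\in C^\beta(\T^d)$ which, for almost every $\alpha$, admits a measurable solution but no integrable one.
\end{abstract}

\section{Introduction and main results}

\subsection{The cohomological equation}

Given $\alpha\in\T^d=\R^d/\Z^d$ and a real function $f\in L^1(\T^d)$ of mean zero, one calls $f$ a coboundary over $\alpha$ if there is a function $g$ with
\begin{equation}\label{CE}
g(x+\alpha)-g(x)=f(x)\qquad\text{for almost every }x.
\end{equation}
This equation decides whether the ergodic sums of $f$ stay bounded, and it is the basic tool for linearizing time changes of linear flows. Its study goes back to Hilbert, Wintner \cite{Win} and Kolmogorov \cite{Kol}; see \cite{Lyu} for a survey. The formal solution is the small divisor series
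\begin{equation}\label{formal}
\sum_{k\ne0}\frac{\hat f(k)}{e(k\cdot\alpha)-1}\,e(k\cdot x),
\end{equation}
where $e(y)=e^{2\pi iy}$ (further notation is collected in Section \ref{notation}). It converges if $f$ is smooth and $\alpha$ is Diophantine. In general, however, it does not detect all solutions.

\begin{thm*}[Anosov \cite{Ano}, 1973]
For every irrational $\alpha\in\T$ there is a continuous $f$ for which \eqref{CE} has a measurable solution that is \textbf{not integrable}.
\end{thm*}

Such a solution has no Fourier coefficients, which makes measurable solutions hard to rule out. One case in which this can be done is due to Herman \cite{Her}: if $f$ has a lacunary Fourier series, then every measurable solution is square integrable.

\subsection{The metric problem}

In Anosov's Theorem the function is built to fit $\alpha$. In the metric theory one fixes $f$ and considers the sets
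\[C_p(f):=\{\alpha\in\T^d:\ \eqref{CE}\text{ has a solution }g\in L^p(\T^d)\},\qquad 0\le p<\infty,\]
where $L^0$ is the space of all measurable functions. Their Baire category was studied by Baggett, Medina and Merrill \cite{BMM}. As for their measure, a theorem of Kac and Salem \cite{KS} shows that on the circle \eqref{formal} converges absolutely for almost every $\alpha$ if $\sum|\hat f(k)|\log(1/|\hat f(k)|)$ converges. For convergence in $L^2$, the Borel--Cantelli lemma shows that $\sum|\hat f(k)|<\infty$ is enough. Rozhdestvenskii treated functions of finite smoothness over Diophantine translations \cite{Roz04} and, in the work closest to ours, functions with a prescribed decay of $|\hat f(k)|$ over almost every translation \cite{Roz07}. Many special classes of rough functions are surveyed by Dolgopyat and Fayad \cite{DF}. To our knowledge the following two problems have remained open, the first one even for $d=1$ and $p=2$.

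\begin{problem}\label{P1}
For which functions $f$ does $C_p(f)$ have full measure?
\end{problem}

\begin{problem}\label{P2}
Can Anosov's phenomenon occur for one function $f$ and almost every $\alpha$?
\end{problem}

To state our answers, let $\cV$ be the set of primitive vectors in $\Z^d$ whose first non-zero coordinate is positive, so that $\cV=\{1\}$ if $d=1$. For $v\in\cV$, let $f_v\in L^1(\T)$ be the average of $f$ over the fibres of $x\mapsto v\cdot x$, that is, $\hat f_v(m)=\hat f(mv)$. Let $F_v$ be the primitive of $f_v$ of mean zero. We put
\[R_qF(y):=\frac1q\sum_{j=1}^qF\Bigl(y+\frac jq\Bigr),\qquad
\cN_p(f):=\sum_{v\in\cV}\sum_{q\in\N}\varphi(q)\,\|R_qF_v\|_p ,\]
and we write $\cN_{\log}(f)$ for the same series formed with the norm of $L\log L$.

\begin{thm}\label{T1}
Let $f\in L^1(\T^d)$ be an arbitrary function of mean zero. Then for $1<p<\infty$,
\[\lambda(C_p(f))=\begin{cases}1,&\text{if }\cN_p(f)<\infty,\\0,&\text{if }\cN_p(f)=\infty,\end{cases}
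\qquad\text{while}\qquad
\lambda(C_1(f))=\begin{cases}1,&\text{if }\cN_{\log}(f)<\infty,\\0,&\text{if }\cN_{\log}(f)=\infty.\end{cases}\]
\end{thm}

Below $p=1$ the criterion no longer depends on $p$. At $p=0$ we need the condition
\begin{equation}\label{reg}
\sum_{k\in\Z^d}|\hat f(k)|^{2-\varepsilon}<\infty\qquad\text{for some }\varepsilon\in(0,1).
\end{equation}
By H\"older's inequality it holds in every Sobolev space $H^\sigma$ with $\sigma>0$. In particular, it holds for H\"older functions of any exponent and for indicator functions of convex bodies.

\begin{thm}\label{T2}
Let $f\in L^2(\T^d)$ have mean zero and let $0\le p<1$. If $p=0$, assume \eqref{reg}. Then
\[\lambda(C_p(f))=\begin{cases}1,&\text{if }\cN_1(f)<\infty,\\0,&\text{if }\cN_1(f)=\infty.\end{cases}\]
The convergent case holds for every $f\in L^1(\T^d)$ of mean zero, without \eqref{reg}.
\end{thm}

These theorems solve Problem \ref{P1} for $1\le p<\infty$, and for $p<1$ under the stated hypotheses. The necessary conditions previously known to us concern functions of one of two kinds:
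\begin{itemize}
\item those whose Fourier coefficients follow a prescribed pattern, such as a regular rate of decay or lacunarity;
\item those with jumps or singularities of a prescribed type.
\end{itemize}
For a general $f$, the events that $k\cdot\alpha$ is close to an integer can be strongly dependent, as in the example of Duffin and Schaeffer \cite{DS}. We control this dependence with the estimates behind the proof of their conjecture by Koukoulopoulos and Maynard \cite{KM}, in the form obtained by Hauke-Treuer, Vazquez and Walker \cite{HVW}.

Our approach is to view \eqref{formal} as a function of $\alpha$, with poles along rational hyperplanes and residues $R_qF_v$. We show that its large values come from one pole at a time. For Theorem \ref{T2} there is a further difficulty: a non-integrable solution cannot be smoothed by convolution, so one cannot reduce to trigonometric polynomials. We truncate the residues instead of $f$. The key point is that an $L^2$ bound for the ergodic sums survives any modification of the residues, linear or not, that preserves their periods.

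\subsection{Applications}

The series $\cN_1$ and $\cN_{\log}$ turn out to be inequivalent, which solves Problem \ref{P2}.

\begin{thm}\label{T3}
For every $0<\beta<d/2$ there is an $f\in C^\beta(\T^d)$ of mean zero such that, for almost every $\alpha$, equation \eqref{CE} has a measurable solution but no integrable solution.
\end{thm}

We also record what the criteria say about Fourier coefficients. Write $q_k$ for the greatest common divisor of the coordinates of $k\in\Z^d\setminus\{0\}$.

\begin{cor}\label{C4}
Let $f\in L^1(\T^d)$ have mean zero.
\begin{itemize}
\item[(i)] We have $\lambda(C_2(f))=1$ if and only if
\[\sum_{k\ne0}\frac{\varphi(q_k)}{q_k}\Bigl(\sum_{m\ge1}\frac{|\hat f(mk)|^2}{m^2}\Bigr)^{1/2}<\infty.\]
\item[(ii)] If $\sum_k|\hat f(k)|<\infty$, then $\lambda(C_p(f))=1$ for all $p<\infty$.
\item[(iii)] If \eqref{reg} holds and $\sum_{k\ne0}\frac{\varphi(q_k)}{q_k}|\hat f(k)|=\infty$, then for almost every $\alpha$ equation \eqref{CE} has no measurable solution.
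\end{itemize}
\end{cor}

Part (ii) is elementary and is included for comparison with (iii). By Bernstein's theorem it applies to every $f\in C^\beta(\T^d)$ with $\beta>d/2$. Hence the exponent $d/2$ in Theorem \ref{T3} cannot be increased.

\subsection{Open questions}

We do not know whether \eqref{reg} can be dropped from the case $p=0$ of Theorem \ref{T2}. By Proposition \ref{compare}, a counterexample in $L^2$ would be approximated by functions with $\cN_1\le V$ more slowly than any power of $V$. We also leave open the endpoint $\beta=d/2$ of Theorem \ref{T3}, and the analogues of Theorem \ref{T1} for bounded and for continuous solutions.

\subsection{Notation}\label{notation}

We write $\lambda$ for Lebesgue measure in any dimension, $\varphi$ for Euler's function and $\|y\|$ for the distance from $y$ to $\Z$. The letter $\ell$ denotes a prime, and $(q,q')$ and $[q,q']$ are the greatest common divisor and the least common multiple. The Orlicz norm of $L\log L(\T)$ satisfies
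\[\|u\|_{\log}\asymp\|u\|_1+\int|u|\log^+\frac{|u|}{\|u\|_1}.\]
Implied constants depend at most on $p$ unless we say otherwise. We discard the null set of those $\alpha$ for which $k\cdot\alpha\in\Z$ for some $k\neq0$.

\section{Proofs of the main results}

\subsection{The convergent case and the origin of the series}

The $k$-th coefficient of \eqref{formal} exceeds $1$ in modulus with probability about $|\hat f(k)|$, so one might expect the criterion to be $\sum|\hat f(k)|<\infty$. This ignores the fact that different terms of \eqref{formal} have poles in common. As in Catlin's treatment of unreduced fractions \cite{Cat}, we first collect the contributions to each pole.

A \emph{resonance} is a pair $r=(v,a/q)\in\cV\times\Q$, with $a/q$ in lowest terms. We set $\theta_r=\theta_r(\alpha):=v\cdot\alpha-a/q$ for $\alpha\in[0,1)^d$. An \emph{array} is a collection $c=(c_{v,q})$ indexed by $\cV\times\N$, and we write $c_r:=c_{v,q}$. It is \emph{finite} if only finitely many entries are non-zero. For an array of functions $\gamma_{v,q}\ge0$ on $\R$ we have
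\begin{equation}\label{unfold}
\int\sum_r\gamma_r(\theta_r)\dd\alpha=\sum_{v,q}\varphi(q)\int_\R\gamma_{v,q}.
\end{equation}
For a finite array $c$ in a Banach space $(X,|\cdot|)$, put
\[Hc(\alpha):=\sum_{r:\ 0\le a<q}c_r\,\pi\cot(\pi\theta_r),\]
and let $Pc(\alpha)$ be one of the quotients $c_r/\theta_r$ of largest norm, where $r$ ranges over all resonances.

A \emph{family} is an array $u$ of real functions in $L^1(\T)$ such that $u_{v,q}$ has period $1/q$. We regard its entries also as functions on $\T^d$, and write
\[u_r(x):=u_{v,q}(v\cdot x),\qquad V_u(x):=\sum_{v,q}\varphi(q)|u_{v,q}(v\cdot x)|,\qquad\cN_1(u):=\int V_u.\]
For a finite family, $Hu(x,\alpha)$ and $Pu(x,\alpha)$ are formed from the real numbers $u_r(x)$. The main example is $w^f:=(R_qF_v)$, where
\begin{equation}\label{wf}
R_qF_v(y)=\sum_{m\ne0,\ q\mid m}\frac{\hat f(mv)}{2\pi im}\,e(my).
\end{equation}
In view of the identity
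\[\frac1{e(my)-1}=-\frac12+\frac1{2\pi im}\sum_{0\le b<|m|}\pi\cot\pi\Bigl(y-\frac b{|m|}\Bigr),\]
the solution \eqref{formal} for a trigonometric polynomial $f$ is
\begin{equation}\label{poles}
g_\alpha=Hw^f(\cdot,\alpha)-f/2.
\end{equation}
Thus $\cN_p(f)$ is the total mass of the residues. The next two statements, proved in Section \ref{overlapsec}, show that distinct poles interact only weakly.

\begin{lem}\label{overlap}
(i) Let $\rho$ be a finite array of non-negative numbers. Put $\Psi:=\sum\varphi(q)\rho_{v,q}$ and $n(\alpha):=\#\{r:|\theta_r|<\rho_r\}$. Then
\[\int n=2\Psi,\qquad\int n(n-1)\ll\Psi^{3/2}+\Psi^2.\]
(ii) Let $\gamma$ be a finite array of even integrable functions $\R\to[0,1]$ that are non-increasing on $[0,\infty)$. Then $\Gamma(\alpha):=\sum_r\gamma_r(\theta_r)$ satisfies $\|\Gamma\|_2\ll\|\Gamma\|_1^{1/2}+\|\Gamma\|_1$.
\end{lem}

\begin{proposition}\label{principal}
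Let $X=\R$, or $X=L^p(\T^d)$ with $1<p<\infty$. Let $c$ be a finite array in $X$ and $V:=\sum\varphi(q)|c_{v,q}|$. Then for all $s>0$,
\begin{equation}\label{tail}
\lambda\{|Hc-Pc|>s\}\ll(V/s)^{6/5}.
\end{equation}
Moreover,
\[\text{(a)}\ \int|Hc-Pc|\ll V,\qquad\text{(b)}\ \lambda\{|Hc|>s\}\ll V/s,\qquad\text{(c)}\ \lambda\{|Hc|\ge V\}\gg1.\]
\end{proposition}

The logarithm at $p=1$ arises as follows. For a trigonometric polynomial $f$, $w=w^f$ and $s>0$, define
\[T_s(x,\alpha):=\sum_{r:\ |w_r(x)|>s|\theta_r|}\frac{|w_r(x)|}{|\theta_r|},\qquad
\Gamma_s(\alpha):=\sum_r\min\Bigl\{1,\ \frac1{s|\theta_r|}\int_{|w_r|>s|\theta_r|}|w_r|\Bigr\}.\]
Then $\int T_s\dd x\ge s\Gamma_s$, with equality where $\Gamma_s<1$. The minimum equals $1$ if $s|\theta_r|\le\|w_r\|_1/2$, and it equals its second argument if $s|\theta_r|\ge\|w_r\|_1$. Integrating by means of \eqref{unfold} gives
\begin{equation}\label{LlogL}
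\|\Gamma_s\|_1\asymp\cN_{\log}(f)/s.
\end{equation}

Finally, let $f_j$ be the Fej\'er means of $f\in L^1(\T^d)$. Each entry of $w^{f_j}$ is the convolution of the corresponding continuous entry of $w^f$ with a probability measure, and it converges uniformly to that entry. Hence, if $\cN$ is any of our series,
\begin{equation}\label{fejer}
\cN(f_j)\to\cN(f),\qquad\text{and}\qquad\cN(f-f_j)\to0\ \text{ if }\cN(f)<\infty.
\end{equation}

\begin{proof}[Proof of the convergent case of Theorems \ref{T1} and \ref{T2}]
We may assume $p>0$. First let $f$ be a trigonometric polynomial and $w=w^f$. We claim that
\begin{align*}
\lambda\{\alpha:\|Hw(\cdot,\alpha)\|_p>s\}&\ll\cN_p(f)/s&&(1<p<\infty),\\
\lambda\{\alpha:\|Hw(\cdot,\alpha)\|_1>3s\}&\ll\cN_{\log}(f)/s,\\
\iint|Hw|^p\dd x\dd\alpha&\ll\cN_1(f)^p&&(0<p<1).
\end{align*}
The first bound is Proposition \ref{principal}(b) with $X=L^p$. For the second, $|Pw|\le s+T_s$ shows that $\int|Pw|\dd x\le2s$ where $\Gamma_s<1$. Also $\iint|Hw-Pw|\ll\cN_1(f)$ by (a). The bound now follows from \eqref{LlogL} and Markov's inequality. For the third, we apply (b) for each $x$ to get $\lambda\{(x,\alpha):|Hw|>s\}\ll\cN_1(f)/s$, and integrate in $s$.

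Now let $f$ be such that the relevant series converges. By these bounds and \eqref{fejer}, the $L^p$-valued maps $\alpha\mapsto Hw^{f_j}(\cdot,\alpha)$ form a Cauchy sequence in measure. A subsequence converges, for almost every $\alpha$, to some $G_\alpha\in L^p$. By \eqref{poles}, $G_\alpha-f/2$ solves \eqref{CE}. It remains to see that $f\in L^p$. The function $h_\alpha:=f+f(\cdot+\alpha)=2G_\alpha(\cdot+\alpha)-2G_\alpha$ lies in $L^p$ for almost every $\alpha$, and $2f=h_\alpha-h_\alpha(\cdot+\alpha)+h_{2\alpha}$.
\end{proof}

\subsection{The divergent case}

\subsubsection{Preliminaries}

The set $C_p(f)$ is the projection of a closed subset of $\T^d\times L^p$, so it is Lebesgue measurable. If $g$ solves \eqref{CE} over $2\alpha$, then $g+g(\cdot+\alpha)$ solves it over $\alpha$. Since the doubling map is ergodic, $\lambda(C_p(f))\in\{0,1\}$. It therefore suffices to show that $\lambda(C_p(f))=1$ forces the relevant series to converge.

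\begin{lem}\label{decay}
Let $\gamma>1/2$. If $\sup_{k\ne0}|\hat f(k)|\,\|k\cdot\alpha\|^{-\gamma}<\infty$ for almost every $\alpha$, then \eqref{reg} holds.
\end{lem}

\begin{proof}
Let $\mathcal A$ be any set of $M\ge2$ vectors $mv$ with $m\in\N$ and $v\in\cV$, and let $\psi:=(\log M)/M$. Put $\rho_{v,q}:=\psi/m$ if $m$ is the least multiple of $q$ with $mv\in\mathcal A$, and $\rho_{v,q}:=0$ if there is no such multiple.

Fix $mv\in\mathcal A$. For each $m'v\in\mathcal A$ with $m'<m$, choose a prime factor of $m/(m,m')$. If $b$ is divisible by none of these primes, then the reduced denominator of $b/m$ divides no such $m'$. By Mertens' Theorem there are $\gg m/\log M$ such $b$ modulo $m$. Summing over $\mathcal A$, we get $\Psi\gg1$.

By Lemma \ref{overlap}(i) and the Cauchy--Schwarz inequality, $\min_{k\in\mathcal A}\|k\cdot\alpha\|\le\psi$ on a set of measure $\gg1$. If $B=B(f)$ is large enough, this set contains a point at which the supremum is at most $B$. Thus $\min_{k\in\mathcal A}|\hat f(k)|\le B((\log M)/M)^\gamma$ for every $\mathcal A$, which implies \eqref{reg}.
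\end{proof}

For a function $u$ on $\T$, write $\Delta u(y,h):=(u(y+h)-u(y))/h$, where $(y,h)\in\T\times\R$. The \emph{energy} of a family is
\[\cE(u):=\sum_{v,q}\varphi(q)\iint|\Delta u_{v,q}|^2=4\pi^2\sum_{v,q}\varphi(q)\sum_m|m|\,|\hat u_{v,q}(m)|^2.\]
By \eqref{wf} and the identity $\sum_{q\mid m}\varphi(q)=|m|$,
\begin{equation}\label{basic}
\cE(w^f)=\|f\|_2^2,\qquad\sum_{v,q}\varphi(q)\|R_qF_v\|_\infty\le\sum_k|\hat f(k)|.
\end{equation}
For a finite family and $N\in\N$, put $S_Nu(x,\alpha):=Hu(x+N\alpha,\alpha)-Hu(x,\alpha)$.

\begin{lem}\label{energy}
Every finite family $u$ satisfies
\[\|V_u\|_2^2\le\cN_1(u)^2+\cE(u),\qquad\iint|S_Nu|^2\dd x\dd\alpha\le N\cE(u).\]
\end{lem}

\begin{proof}
For $m\ne0$, the Fourier coefficient of $V_u$ at $mv$ is $\sum_{q\mid m}\varphi(q)\widehat{|u_{v,q}|}(m)$. By Cauchy--Schwarz, its squared modulus is at most $|m|\sum_q\varphi(q)\bigl|\widehat{|u_{v,q}|}(m)\bigr|^2$. Taking absolute values does not increase the energy, so the first bound follows.

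The Fourier coefficient of $S_Nu(\cdot,\alpha)$ at $0$ vanishes. For $m\ge1$ and $M:=Nm$, its coefficient at $mv$ is
\[\sum_{b=0}^{m-1}z_b\,\bigl(e(M(y-b/m))-1\bigr)\,\pi\cot\pi(y-b/m),\qquad y=v\cdot\alpha,\]
where $z_b:=\hat u_{v,q}(m)$ and $q$ is the reduced denominator of $b/m$. We have $(e(M\theta)-1)\pi\cot\pi\theta=2\pi i\sum_{j=0}^M\epsilon_je(j\theta)$, with $\epsilon_0=\epsilon_M=1/2$ and $\epsilon_j=1$ otherwise. Hence the mean square over $y$ is at most
\[4\pi^2\sum_{j=0}^{M-1}\Bigl|\sum_bz_be(-jb/m)\Bigr|^2=4\pi^2Nm\sum_{q\mid m}\varphi(q)|\hat u_{v,q}(m)|^2.\]
Negative $m$ follow by conjugation, and we sum over $m$ and $v$.
\end{proof}

By continuity, $S_N$ and its $L^2$ bound extend to all families of finite energy. For $f\in L^2$, approximation by $f_j$ in \eqref{poles} gives
\begin{equation}\label{birk}
S_Nw^f(x,\alpha)=\sum_{j=0}^{N-1}f(x+j\alpha)+\frac{f(x+N\alpha)-f(x)}2.
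\end{equation}

\subsubsection{Proof of Theorem \ref{T1}}

Let $1\le p<\infty$ and $\lambda(C_p(f))=1$. If $g\in L^p$ is the solution of mean zero over $\alpha$, then its Fej\'er means are $Hw^{f_j}(\cdot,\alpha)-f_j/2$. Hence $\sup_j\|Hw^{f_j}(\cdot,\alpha)\|_p\le2\|g\|_p$. Given a small constant $\delta>0$, there are therefore $B<\infty$ and a set $\Omega$ with $\lambda(\Omega)>1-\delta$ on which this supremum is at most $B$.

If $p>1$, then Proposition \ref{principal}(c) with $X=L^p$ gives $\cN_p(f_j)\le B$ for all $j$, and we conclude by \eqref{fejer}.

Let $p=1$. Since $|\hat f(k)|\le2\pi\|k\cdot\alpha\|\,\|g\|_1$, Lemma \ref{decay} shows that $f\in L^2$. Fix $j$ with $f_j\neq0$ and let $w:=w^{f_j}$. Proposition \ref{principal}(c) with $X=\R$ gives $V_w(x)\ll\int_\Omega|Hw(x,\alpha)|\dd\alpha$ for every $x$. Thus $\cN_1(f_j)\ll B$, and by (a) also $\int_\Omega\int|Pw|\dd x\dd\alpha\ll B$.

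Put $s:=\cN_{\log}(f_j)$ and $n_t(x,\alpha):=\#\{r:|w_r(x)|>t|\theta_r|\}$. Then $T_s=sn_s+\int_s^\infty n_t\dd t$, and so
\[T_s\le|Pw|+s(n_s-1)^++\int_s^\infty(n_t-1)^+\dd t.\]
By Lemma \ref{overlap}(i), the integral of the last two terms over $\alpha$ is $\ll V_w^{3/2}s^{-1/2}+V_w^2/s\ll V_w+V_w^2/s$. Integrating over $x$, and using Lemma \ref{energy} and $\cN_1(f_j)\ll s$, we obtain
\[s\int_\Omega\Gamma_s\le\int_\Omega\int T_s\dd x\dd\alpha\ll B+\|f\|_2^2/s.\]
By \eqref{LlogL} we have $\|\Gamma_s\|_1\asymp1$, so $\|\Gamma_s\|_2\ll1$ by Lemma \ref{overlap}(ii). If $\delta$ is small enough, then $\int_\Omega\Gamma_s\ge\|\Gamma_s\|_1-\delta^{1/2}\|\Gamma_s\|_2\gg1$. Hence $\cN_{\log}(f_j)\ll B+\|f\|_2$, and \eqref{fejer} completes the proof.\qed

\subsubsection{Proof of Theorem \ref{T2} assuming a comparison estimate}

For $f\in L^2$ and $V>0$, define
\[\cK(V):=\inf\{\cE(w^f-u):\ u\text{ is a finite family with }\cN_1(u)\le V\}\le\|f\|_2^2.\]
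The family $u$ need not come from a function on $\T^d$. The following estimate says that if $f$ is almost surely a coboundary, then a large increase of $V$ improves the approximation very little.

\begin{proposition}\label{compare}
There is an absolute constant $C$ with the following property. Let $f\in L^2$ and $\lambda(C_0(f))=1$. Then for every $A\ge C$ there is a $V_0$ such that
\[\cK(V/A)\le C(\log A)\,\cK(V)\qquad\text{for all }V\ge V_0.\]
\end{proposition}

We first deduce the case $p=0$. Assume \eqref{reg} and $\lambda(C_0(f))=1$. Let $f^\tau$ be the trigonometric polynomial formed by the terms with $|\hat f(k)|>\tau$. By \eqref{basic}, we have $\cN_1(f^\tau)\ll_f\tau^{\varepsilon-1}$ and $\cE(w^f-w^{f^\tau})\ll_f\tau^\varepsilon$. Hence $\cK(V)\ll_fV^{-\varepsilon}$. Choose $A\ge C$ with $C\log A<A^\varepsilon$. Iterating Proposition \ref{compare} gives
\[\cK(V_0)\le(C\log A)^j\,\cK(A^jV_0)\longrightarrow0\qquad(j\to\infty).\]
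So there are families $u^{(j)}$ with $\cN_1(u^{(j)})\le V_0$ and $\cE(w^f-u^{(j)})\to0$. After subtraction of its mean, each entry of $u^{(j)}$ converges in $L^2$ to the corresponding entry of $w^f$. Fatou's Lemma gives $\cN_1(f)\le2V_0$.

Now let $0<p<1$, $f\in L^2$ and $\lambda(C_p(f))=1$. It suffices to prove \eqref{reg}. The sums $f^{(N)}(x,\alpha):=\sum_{0\le j<N}f(x+j\alpha)$ satisfy $\iint|f^{(N)}|^2=N\|f\|_2^2$. Let $N$ run through the powers of $2$. By the Borel--Cantelli lemma, for almost every $\alpha$ we have $\|f^{(N)}(\cdot,\alpha)\|_2\ll_{f,\alpha}N^{1/2}\log2N$. Also $\|f^{(N)}(\cdot,\alpha)\|_p\ll_{f,\alpha}1$ by \eqref{CE}. H\"older's inequality now gives $\|f^{(N)}(\cdot,\alpha)\|_1\ll_{f,\alpha}N^{1/2-c}$ with $c=c(p)>0$. Given $k\ne0$, choose $N$ with $1/4<N\|k\cdot\alpha\|\le1/2$. The $k$-th Fourier coefficient of $f^{(N)}(\cdot,\alpha)$ then has modulus $\gg N|\hat f(k)|$. Thus $|\hat f(k)|\ll_{f,\alpha}\|k\cdot\alpha\|^{1/2+c}$, and Lemma \ref{decay} yields \eqref{reg}.\qed

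\subsubsection{The comparison estimate}

For a finite family $u$ and $s>0$, put
\[\mu_u(s):=\sum_{v,q}\varphi(q)\,\lambda\{(y,h):|\Delta u_{v,q}(y,h)|>s\}.\]
Such level sets of difference quotients were used to measure norms in \cite{BVY,GY}. If $|\Delta u_{v,q}(y,h)|>s$, then $|u_{v,q}|>s|h|/2$ at $y$ or at $y+h$. Therefore
\begin{equation}\label{trivial}
\mu_u(s)\le8\cN_1(u)/s.
\end{equation}
We need two lemmas. The first shows that large difference quotients produce large values of $S_Nu$.

\begin{lem}\label{jump}
Let $u$ be a finite family with $\cN_1(u)\le V$ and $\cE(u)\le V^2$. Then for all $t\ge V$ and $N\in\N$,
\[\frac1N\,\mu_u\Bigl(\frac{5t}N\Bigr)\le\lambda\{(x,\alpha):|S_Nu|>t\}+O\bigl((V/t)^{6/5}\bigr).\]
\end{lem}

\begin{proof}
Put $\kappa:=V/t$, $x':=x+N\alpha$ and $U_r:=(u_r(x')-u_r(x))/\theta_r$. By periodicity, $U_r=N\,\Delta u_{v,q}(v\cdot x,N\theta_r)$. By \eqref{unfold}, the left-hand side is therefore the integral of $\#\{r:|U_r|>5t\}$ over $(x,\alpha)$.

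Call $r$ \emph{active} at $x$ if $|u_r(x)|>t|\theta_r|$, and let $\nu(x,\alpha)$ be the number of resonances that are active at $x$ or at $x'$. Every $r$ with $|U_r|>5t$ is among them. Let $\mathcal B$ be the set where $|Hu-Pu|>t$ at $(x,\alpha)$ or at $(x',\alpha)$. The map $(x,\alpha)\mapsto(x',\alpha)$ preserves measure, and $\|V_u\|_2^2\le2V^2$ by Lemma \ref{energy}. So \eqref{tail} gives $\lambda(\mathcal B)\ll\int(V_u/t)^{6/5}\ll\kappa^{6/5}$.

Suppose that $\nu=1$, $|U_r|>5t$ and $(x,\alpha)\notin\mathcal B$. If $r$ is active at one of the points $x,x'$, then $Pu=u_r/\theta_r$ there. If it is not, which happens at no more than one of the two points, then both numbers have modulus at most $t$ there. Hence $|S_Nu-U_r|\le4t$ and $|S_Nu|>t$. This shows that
\[\#\{r:|U_r|>5t\}\le\one_{|S_Nu|>t}+\one_{\mathcal B}+\nu(\nu-1),\]
and it suffices to prove $\iint\nu(\nu-1)\ll\kappa^{3/2}$.

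We have $\iint\nu\le4\kappa$, and the variables $(v\cdot x,v\cdot\alpha)\in\T^2$ with $v\in\cV$ are pairwise independent. So pairs of resonances with different $v$ contribute at most $16\kappa^2$. Now fix $v$, write $y:=v\cdot x$, and set
\[\rho_q(y):=\frac{|u_{v,q}(y)|}t,\qquad\sigma_q(y):=\lambda\bigl\{\theta\in\R:|\theta|<\max(\rho_q(y),\rho_q(y+N\theta))\bigr\},\qquad\Sigma_v:=\sum_q\varphi(q)\sigma_q.\]
Consider distinct resonances $r=(v,a/q)$ and $r'=(v,a'/q')$ counted by $\nu$, ordered so that $|\theta_{r'}|\le|\theta_r|$. We may assume that $r$ is active at $x$, since the other case follows on exchanging $x$ with $x'$ and $N$ with $-N$. Then
\[|a/q-a'/q'|\le2|\theta_r|<2\rho_q(y)\le\sigma_q(y).\]
For fixed $y$, the values of $v\cdot\alpha$ for which this pair occurs have measure at most $\min(\sigma_q(y),\sigma_{q'}(y))$. By the last display, this is at most the length of the intersection of the intervals with centres $a/q$, $a'/q'$ and radii $\sigma_q(y)$, $\sigma_{q'}(y)$. By Lemma \ref{overlap}(i), all such pairs together contribute $\ll\int_\T(\Sigma_v^{3/2}+\Sigma_v^2)$.

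Let $\phi\ge0$ be a function on $\T$ with Hardy--Littlewood maximal function $\phi^*$. Then
\[\int\phi\,\sigma_q\le2\int\phi\,\rho_q+\int_\T\int_{|\theta|<\rho_q(y)}\phi(y-N\theta)\dd\theta\dd y\le4\int\phi^*\rho_q.\]
Duality and the maximal theorem give $\|\Sigma_v\|_2\ll\|\sum_q\varphi(q)\rho_q\|_2$. Applying Lemma \ref{energy} to each $v$ separately, we get $\sum_v\int\Sigma_v^2\ll\kappa^2$. Since $\sum_v\int\Sigma_v\le4\kappa$, Cauchy--Schwarz gives $\sum_v\int\Sigma_v^{3/2}\ll\kappa^{3/2}$, as required.
\end{proof}

The second lemma splits a function into a part of small energy and a part of small $L^1$ norm.

\begin{lem}\label{split}
Let $u\in L^1(\T)$ be real, let $\tau>0$ and put $J:=\iint\min(|\Delta u|,\tau)^2$. Then there is a real $\tilde u\in L^1(\T)$, having every period of $u$, such that
\[\iint|\Delta\tilde u|^2\ll J,\qquad\|u-\tilde u\|_1\ll\bigl(J\|u\|_1/\tau\bigr)^{1/2}.\]
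\end{lem}

\begin{proof}
Treating the positive and negative parts separately, we may assume $u\ge0$. Let $\phi(h):=(1-|h|)^+$ and $\phi_z:=z^{-1}\phi(\cdot/z)$. We smooth each level set at its own scale:
\[\tilde u:=\int_0^\infty\one_{\{u>s\}}*\phi_{s/\tau}\dd s.\]
Since $\hat\phi(\xi)=(\sin\pi\xi/\pi\xi)^2$, we can write $-\xi\hat\phi'(\xi)=(e(\xi)-1)b(\xi)$ with $b\in L^2(\R)$. For $m\ne0$ this gives $\hat\phi(mz)=\int_z^\infty(e(mh)-1)b(mh)\dd h/h$. By Fubini's Theorem, the $m$-th Fourier coefficient of $\tilde u$ is
\[\int_0^\infty b(mh)\,\hat\Phi_h(m)\dd h,\qquad\text{where}\quad\Phi_h(y):=\frac{\min(u(y+h),\tau h)-\min(u(y),\tau h)}h.\]
Its squared modulus is at most $|m|^{-1}\|b\|_2^2\int_0^\infty|\hat\Phi_h(m)|^2\dd h$. As $|\Phi_h(y)|\le\min(|\Delta u(y,h)|,\tau)$, the first bound follows.

Next, $\|u-\tilde u\|_1\le\iint I(y,h)\dd y\dd h$, where $I(y,h)$ is the integral of $\tau/s$ over those $s>\tau|h|$ that lie between $u(y)$ and $u(y+h)$. With $z:=\max(u(y),u(y+h))/(\tau|h|)$, we have both $I\le|\Delta u|$ and $I\le\tau\log^+z$. Hence
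\[I\le\min(|\Delta u|,\tau)\,(1+\log z)\one_{z>1}.\]
Since $\iint(1+\log z)^2\one_{z>1}\ll\|u\|_1/\tau$, Cauchy--Schwarz gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Write $w=w^f$. If $g$ solves \eqref{CE} and $G:=g+f/2$, then \eqref{birk} gives $S_Nw(x,\alpha)=G(x+N\alpha)-G(x)$. So for almost every $\alpha$, the quantity $\sup_N\lambda\{x:|S_Nw(x,\alpha)|>t\}$ tends to $0$ as $t\to\infty$. By dominated convergence,
\[\delta(t):=\sup_N\lambda\{(x,\alpha):|S_Nw|>t\}\longrightarrow0.\]
Put $L:=A^{20}$, and choose $V_0$ so that $L\delta(V_0)\le A^{-4}$ and $V_0^2\ge A^4(\|f\|_2^2+1)$. Let $V\ge V_0$ and $\cK(V)<E\le\|f\|_2^2+1$. Take a finite family $u$ with $\cN_1(u)\le V$ and $\cE(w-u)\le E$. Then $\cE(u)\le2E+2\|f\|_2^2\le V^2$.

Given $0<s\le V$, let $N:=\lceil5LV/s\rceil\le10LV/s$ and $t:=sN/5\ge LV$. By Lemma \ref{energy} for $w-u$ and Chebyshev's inequality,
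\[\lambda\{|S_Nu|>t\}\le\lambda\{|S_Nw|>t/2\}+\lambda\{|S_N(w-u)|>t/2\}\le\delta(V)+4NE/t^2.\]
Lemma \ref{jump} now improves \eqref{trivial} to
\[\mu_u(s)\ll\frac{N^2E}{t^2}+N\delta(V)+NL^{-6/5}\ll\frac E{s^2}+\frac V{A^4s}.\]
Put $\tau:=A^4E/V\le V$. Using \eqref{trivial} for $s\le E/V$ and the improved bound for larger $s$, we obtain
\[\sum_{v,q}\varphi(q)\iint\min(|\Delta u_{v,q}|,\tau)^2=\int_0^\tau2s\,\mu_u(s)\dd s\ll E\log A.\]
We apply Lemma \ref{split} to every entry of $u$. By Cauchy--Schwarz, this gives a finite family $\tilde u$ with
\[\cE(\tilde u)\ll E\log A,\qquad\cN_1(u-\tilde u)\ll\Bigl(\frac{VE\log A}\tau\Bigr)^{1/2}=\frac{V\sqrt{\log A}}{A^2}.\]
If $A$ exceeds a suitable absolute constant, then $\cN_1(u-\tilde u)\le V/A$. Therefore
\[\cK(V/A)\le\cE(w-u+\tilde u)\le2E+2\cE(\tilde u)\ll E\log A,\]
and we let $E$ decrease to $\cK(V)$.
\end{proof}

\subsection{The overlap estimates}\label{overlapsec}

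For a finitely supported $\rho:\N\to[0,\infty)$ and $q,q'\in\N$, write
\[D=D(q,q'):=[q,q']\max(\rho_q,\rho_{q'}),\qquad b:=\frac{qq'}{(q,q')^2},\qquad L_t=L_t(q,q'):=\sum_{\ell\mid b,\ \ell\ge t}\frac1\ell.\]
We use the following case of \cite[Theorem 1.7]{HVW}. In the notation of that paper, it corresponds to $\psi(q)=\theta(q)=q\rho_q$, $f=g=\varphi$, $C=1$ and $\varepsilon=1/4$.

\begin{thm*}[Hauke-Treuer, Vazquez, Walker]
For all $t\ge1$, with an absolute implied constant,
\begin{equation}\label{HVWbound}
\sum_{q,q':\ D\le1,\ L_t\ge1}\varphi(q)\rho_q\,\varphi(q')\rho_{q'}\ll e^{-3t/4}\Bigl(\sum_q\varphi(q)\rho_q\Bigr)^{3/2}.
\end{equation}
\end{thm*}

\begin{proof}[Proof of Lemma \ref{overlap}]
(i) The first formula is \eqref{unfold}. By independence, pairs of resonances with different $v$ contribute at most $4\Psi^2$ to $\int n(n-1)$. We may therefore assume that only one $v$ occurs.

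We count pairs of fractions as Pollington and Vaughan \cite{PV} do, allowing $q=q'$. Fix $c\ne0$, and consider the reduced fractions with $0\le a<q$ and $a/q-a'/q'=c/[q,q']$. By the Chinese remainder theorem their number is a product over primes. Suppose that $\ell$ has the exponents $i\le j$ in $q$ and $q'$, in some order. If $i<j$, its factor is $\varphi(\ell^i)\one_{\ell\nmid c}$. If $i=j\ge1$, its factor is $\ell^i(1-1/\ell)$ when $\ell\mid c$, and $\ell^i(1-2/\ell)$ otherwise. So the number of pairs is at most
\[\frac{\varphi(q)\varphi(q')}{[q,q']}\cdot\frac b{\varphi(b)}\cdot\frac{|c|}{\varphi(|c|)}\,\one_{(c,b)=1}.\]
The intervals around two such fractions meet only if $|c|\le2D$, and then in a set of length at most $2\min(\rho_q,\rho_{q'})$. The standard upper bound for sums of multiplicative functions \cite[Theorem 01]{HT} gives
\[\sum_{1\le c\le2D,\ (c,b)=1}\frac c{\varphi(c)}\ll D\prod_{\ell\mid b,\ \ell\le D}\Bigl(1-\frac1\ell\Bigr).\]
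Consequently,
\[\int n(n-1)\ll\sum_{q,q'}\varphi(q)\rho_q\,\varphi(q')\rho_{q'}\exp(L_D).\]
The pairs with $L_D<1$ contribute $O(\Psi^2)$. For any other pair, let $j\ge0$ be maximal with $L_{2^j}\ge1$. Then $D<2^{j+1}$, and $\exp(L_D)\ll j+1$ by Mertens' Theorem. Applying \eqref{HVWbound} to $2^{-j-1}\rho$ with $t=2^j$, we see that these pairs contribute
\[\ll\sum_{j\ge0}(j+1)\,2^{j/2}\exp(-3\cdot2^j/4)\,\Psi^{3/2}\ll\Psi^{3/2}.\]

(ii) We pass from intervals to bumps through their level sets, a technique used for second moments of this kind by Fr\"uhwirth and Hauke \cite{FH}. Almost everywhere we have $\Gamma=\int_0^1n_z\dd z$, where $n_z$ is the counting function with radii $\frac12\lambda\{\gamma_{v,q}>z\}$. By (i), $\|n_z\|_2\ll\|n_z\|_1^{1/2}+\|n_z\|_1$. The inequalities of Minkowski and Jensen finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{principal}]
We use a decomposition of Calder\'on--Zygmund type. For \eqref{tail} we may assume $V=1$ and $s\ge32$. Put $t:=s^{4/5}\le s/2$ and $\rho_r:=|c_r|/t$, so that $\Psi=1/t$. Summing over the $r$ with $c_r\ne0$, symmetrically in $a$, we define
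\[h:=\sum_r\frac{c_r\rho_r}{\theta_r^2+\rho_r^2},\qquad\tilde h:=\sum_r\frac{c_r\theta_r}{\theta_r^2+\rho_r^2},\qquad\Gamma:=\sum_r\frac{\rho_r^2}{\theta_r^2+\rho_r^2}.\]
Then $|h|\le t\Gamma$ and $\|\Gamma\|_1=\pi/t$. By Lemma \ref{overlap}(ii), $\|\Gamma\|_2^2\ll1/t$.

Choose $z\in\Z^d$ with $v\cdot z>0$ for the finitely many $v\in\cV$ that occur. The functions $h$ and $\tilde h$ are sums of periodized Poisson kernels and of their conjugates. So $y\mapsto\tilde h(\alpha+yz)$ is the conjugate function of $y\mapsto h(\alpha+yz)$. For our spaces $X$, conjugation is bounded on $L^2(\T;X)$; see \cite[Chapter 5]{HNVW}. Integrating over $\alpha$ gives $\int|\tilde h|^2\ll\int|h|^2\ll t$.

Let $W:=\sum_{|\theta_r|<\rho_r}c_r/\theta_r$. The partial fraction expansion of the cotangent and the inequality
\[\Bigl|\frac{\one_{|\theta|\ge\rho}}\theta-\frac\theta{\theta^2+\rho^2}\Bigr|\le\frac\rho{\theta^2+\rho^2}\]
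show that $|Hc-W-\tilde h|\le t\Gamma$. Hence $\int|Hc-W|^2\ll t$. Where $n\le1$, we have $|W-Pc|\le t$. By Lemma \ref{overlap}(i),
\[\lambda\{|Hc-Pc|>s\}\le\lambda\{n\ge2\}+\lambda\{|Hc-W|>s/2\}\ll t^{-3/2}+t/s^2=2s^{-6/5}.\]
This proves \eqref{tail}, and (a) follows by integration in $s$.

Finally, $\{|Pc|>s\}$ is the set $\{n\ge1\}$ for the radii $|c_r|/s$, and $n-n(n-1)\le\one_{n\ge1}\le n$. Thus $\lambda\{|Pc|>s\}=2V/s+O((V/s)^{3/2})$ for $s\ge V$. Together with \eqref{tail} this gives (b). It also gives $\lambda\{|Hc|>s\}\ge V/s-O((V/s)^{6/5})$, and (c) follows on taking $s$ to be a large constant multiple of $V$.
\end{proof}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C4}}

\begin{lem}\label{example}
For every sufficiently large $K\in\N$ there is a real trigonometric polynomial $f_0$ of mean zero on $\T$ with $\cN_1(f_0)\le1$ and $\cN_{\log}(f_0)\gg\log K$.
\end{lem}

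\begin{proof}
We arrange that the dominant Riemann sums resemble the Dirichlet kernel $D_K(y):=\sum_{0\le j<K}e(jy)$, which satisfies $\|D_K\|_1\asymp\log K$ and $\|D_K\|_{\log}\asymp(\log K)^2$.

A \emph{block} is an arithmetic progression of $K$ primes contained in $[z,(1+1/K)z]$, where $z>K$ is its least element. Take a maximal collection of disjoint blocks $B_1,B_2,\dots$, with least elements $z_1<z_2<\cdots$. The last $K$ terms of any progression of $K^2+K$ primes form a block, so the uncovered primes contain no such progression. By the theorem of Green and Tao \cite[Theorem 1.2]{GT}, every set of primes of positive relative upper density contains arbitrarily long progressions. Hence the covered primes have relative density $1$, and $\sum1/z_n=\infty$. Fix $J$ with $Y:=\sum_{1\le n<2^J}1/z_n\ge1$.

Let $\mathcal P$ be the union of the $B_n$ with $n<2^J$, and let $\mathcal M$ be the set of positive integers all of whose prime factors lie in $\mathcal P$. Identify $\{0,\dots,2^J-1\}$ with the group $\mathbb F_2^J$ by binary expansion. Let $\omega:\mathcal M\to\mathbb F_2^J$ be the completely additive function with $\omega(\ell)=n$ for $\ell\in B_n$. Consider the absolutely convergent series
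\[G_n(y):=\sum_{m\in\mathcal M,\ \omega(m)=n}\frac{e(my)}m.\]
Clearly $\|G_0\|_2\le2$. Let $n\ge1$, and let $h_n$ be the common difference of $B_n$. The prime values of $m$ contribute $z_n^{-1}e(z_ny)D_K(h_ny)+O(1/z_n)$ to $G_n$. A composite $m$ with $\omega(m)=n$ has a prime factor $\ell\in B_{n'}$ with $n'>n/2$, as one sees from the leading binary digit of $n$. The cofactor $m'=m/\ell$ exceeds $K$, and it determines $n'$. So the composite terms have squared $L^2$ norm at most
\[Kz_{\lceil n/2\rceil}^{-2}\sum_{m'>K}m'^{-2}\le z_{\lceil n/2\rceil}^{-2}.\]
As $\|\cdot\|_1\ll\|\cdot\|_{\log}\ll\|\cdot\|_2$, it follows for large $K$ that
\begin{equation}\label{Gn}
\sum_n\|G_n\|_1\ll Y\log K,\qquad\sum_n\|G_n\|_{\log}\gg Y(\log K)^2.
\end{equation}

Now let $Q:=\prod_{\ell\in\mathcal P}\ell^L$ and $F(y):=\sum_{k\mid Q,\ \omega(k)=0}e(ky)/k$. Then $R_qF=0$ unless $q\mid Q$, and in that case
\[qR_qF(y)=\sum_{m\mid Q/q,\ \omega(m)=\omega(q)}\frac{e(mqy)}m.\]
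These sums are bounded by $\sum_{m\in\mathcal M}1/m$. Choose $q$ uniformly among the divisors of $Q$ and let $L\to\infty$. Then $\omega(q)$ becomes equidistributed in $\mathbb F_2^J$, and any fixed element of $\mathcal M$ divides both $q$ and $Q/q$ with probability tending to $1$. Therefore, for $*\in\{1,\log\}$,
\[(L+1)^{-\#\mathcal P}\sum_q\varphi(q)\|R_qF\|_*\longrightarrow2^{-J}\prod_{\ell\in\mathcal P}\Bigl(1-\frac1\ell\Bigr)\sum_n\|G_n\|_*.\]
By \eqref{Gn}, for large $L$ we may take $f_0$ to be a multiple of the real or the imaginary part of $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f_0$ be as in Lemma \ref{example}, with degree $M$ and with primitive $F_0$ of mean zero. Let $Z>M$ be large. If $d\ge2$, let $\mathcal W$ be the set of $v\in\cV$ with $|v|\le Z$. If $d=1$, let $\mathcal W$ be the set of primes in $[Z,2Z]$. In both cases $\#\mathcal W\gg_dZ^d/\log Z$. Put
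\[f(x):=\frac1{\#\mathcal W}\sum_{k\in\mathcal W}\pm f_0(k\cdot x).\]
Hoeffding's inequality, applied on a grid of mesh $Z^{-d-1}$, shows that for some choice of signs $\|f\|_\infty\ll_{f_0,d}Z^{-d/2}\log Z$. By Bernstein's inequality, $\|f\|_{C^\beta}\ll_{f_0,d,\beta}Z^{\beta-d/2}\log Z$, which tends to $0$.

If $d\ge2$, the series $\cN_1$ and $\cN_{\log}$ take the same values at $f$ as at $f_0$. If $d=1$, the terms with $q\le M$ contribute $O_{f_0}(1/Z)$. All other non-zero terms have $q=q_0\ell$ with $q_0\le M$ and $\ell\in\mathcal W$, and the corresponding Riemann sum is $\pm(R_{q_0}F_0)(\ell x)/(\ell\,\#\mathcal W)$. So both series tend to their values at $f_0$ as $Z\to\infty$. In either case, for large $Z$,
\[\|f\|_{C^\beta}+\cN_1(f)\le2,\qquad\cN_{\log}(f)\gg\log K.\]

The real functions of mean zero with $\|f\|_{C^\beta}+\cN_1(f)<\infty$ form a Banach space under this norm. The finite partial sums of $\cN_{\log}$ are continuous seminorms on it, and since $K$ is arbitrary they are not uniformly bounded. The uniform boundedness principle gives an $f$ in this space with $\cN_{\log}(f)=\infty$. Then $\lambda(C_0(f))=1$ by Theorem \ref{T2}, and $\lambda(C_1(f))=0$ by Theorem \ref{T1}.
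\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Write $k=qv$. By \eqref{wf},
\[\|R_qF_v\|_2=\frac1{\sqrt2\,\pi q}\Bigl(\sum_{m\ge1}\frac{|\hat f(mk)|^2}{m^2}\Bigr)^{1/2},\qquad\|R_qF_v\|_1\ge\frac{|\hat f(k)|}{2\pi q}.\]
So (i) follows from Theorem \ref{T1} and (iii) from Theorem \ref{T2}. Part (ii) follows from \eqref{basic} and Theorem \ref{T1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ano} D.~V. Anosov. On an additive functional homology equation connected with an ergodic rotation of the circle. {\em Math. USSR-Izv.}, 7(6):1257--1271, 1973.

\bibitem{BMM} L.~W. Baggett, H.~A. Medina, and K.~D. Merrill. On functions that are trivial cocycles for a set of irrationals. II. {\em Proc. Amer. Math. Soc.}, 124(1):89--93, 1996.

\bibitem{BVY} H.~Brezis, J.~Van Schaftingen, and P.-L. Yung. A surprising formula for Sobolev norms. {\em Proc. Natl. Acad. Sci. USA}, 118(8), 2021.

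\bibitem{Cat} P.~A. Catlin. Two problems in metric Diophantine approximation. I. {\em J. Number Theory}, 8(3):282--288, 1976.

\bibitem{DF} D.~Dolgopyat and B.~Fayad. Limit theorems for toral translations. {\em Proc. Sympos. Pure Math.}, 89:227--277, 2015.

\bibitem{DS} R.~J. Duffin and A.~C. Schaeffer. Khintchine's problem in metric Diophantine approximation. {\em Duke Math. J.}, 8(2):243--255, 1941.

\bibitem{FH} L.~Fr\"uhwirth and M.~Hauke. The Duffin--Schaeffer Conjecture for multiplicative Diophantine approximation. arXiv:2403.11257, 2024.

\bibitem{GT} B.~Green and T.~Tao. The primes contain arbitrarily long arithmetic progressions. {\em Ann. of Math. (2)}, 167(2):481--547, 2008.

\bibitem{GY} Q.~Gu and P.-L. Yung. A new formula for the $L^p$ norm. {\em J. Funct. Anal.}, 281(4):109075, 2021.

\bibitem{HT} R.~R. Hall and G.~Tenenbaum. {\em Divisors}. Cambridge University Press, 1988.

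\bibitem{HVW} M.~Hauke-Treuer, S.~Vazquez, and A.~Walker. Proving the Duffin--Schaeffer conjecture without GCD graphs. arXiv:2404.15123, 2024.

\bibitem{Her} M.~R. Herman. $L^2$ regularity of measurable solutions of a finite-difference equation of the circle. {\em Ergodic Theory Dynam. Systems}, 24(5):1277--1281, 2004.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. {\em Analysis in Banach spaces, Volume I}. Springer, 2016.

\bibitem{KS} M.~Kac and R.~Salem. On a series of cosecants. {\em Indag. Math.}, 19:265--267, 1957.

\bibitem{Kol} A.~N. Kolmogorov. On dynamical systems with an integral invariant on the torus. {\em Dokl. Akad. Nauk SSSR}, 93:763--766, 1953.

\bibitem{KM} D.~Koukoulopoulos and J.~Maynard. On the Duffin--Schaeffer conjecture. {\em Ann. of Math. (2)}, 192(1):251--307, 2020.

\bibitem{Lyu} Yu.~I. Lyubich. The cohomological equations in nonsmooth categories. {\em Banach Center Publ.}, 112, 2017. arXiv:1211.0229.

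\bibitem{PV} A.~D. Pollington and R.~C. Vaughan. The $k$-dimensional Duffin and Schaeffer conjecture. {\em Mathematika}, 37(2):190--200, 1990.

\bibitem{Roz04} A.~V. Rozhdestvenskii. On the additive cohomological equation and time change for a linear flow on the torus with a Diophantine frequency vector. {\em Sb. Math.}, 195(5):723--764, 2004.

\bibitem{Roz07} A.~V. Rozhdestvenskii. An additive cohomological equation and typical behavior of Birkhoff sums over a translation of the multidimensional torus. {\em Trudy Mat. Inst. Steklova}, 256:278--289, 2007.

\bibitem{Win} A.~Wintner. The linear difference equation of first order for angular variables. {\em Duke Math. J.}, 12:445--449, 1945.

\end{thebibliography}

\end{document}
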